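# Fermionic Error Correction beyond the Hashing Bound in Majorana Surface Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Majorana surface codes (MSCs) that provably tolerate more noise than the honeycomb code. Freezing finite cells of Majorana fermions in a suitable state raises the quasiparticle poisoning threshold from 10.9% to any value below $(1-3^{-1/4})/2=12.008\%$. This exceeds the hashing bound of 11.003%, and no code can exceed 14.645%. Placing Kitaev chains on the bonds brings the bilinear threshold of the same code arbitrarily close to 50%. We also obtain an explicit region in which both errors are corrected at once. The previously reported bilinear threshold of about 16% for the honeycomb code is incorrect: we prove that it is below 9.61%, and the correct Ising model places it near 6.75%. The main tool is a criterion for positive quantum capacity that holds for any finite-dimensional channel. Recovery is assumed perfect throughout.

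## I. Introduction

A topological memory protects quantum information whenever the local error rate lies below a threshold [1]. The MSC is a memory of this kind made of Majorana fermions [2,3]. Its natural errors are quasiparticle poisoning (QP), which applies one Majorana operator, and bilinear errors, which apply two neighboring ones.

Viyuela, Vijay and Fu [4] studied both errors on the honeycomb lattice through random Ising models. They identified the QP threshold with the color-code value, 10.9(2)% [5], and reported a bilinear threshold of 16.45(5)%. They left the model with both errors unsolved. The QP value lies close to the hashing bound $p_H=11.003\%$, defined by $h(p_H)=1/2$ with $h$ the binary entropy. We know of no earlier Majorana code that passes this bound.

For qubits, degenerate codes have long been known to beat hashing by small margins [6]. Much larger gains appeared in 2026. A single bosonic Gaussian mode has positive quantum capacity exactly when it is not antidegradable [7,8], and such a mode emerges from many uses of a qubit channel [8,9]. This gives the optimal threshold, 14.645%, for independent bit and phase flips [8]. Related work by Yu is described in Ref. [10], and Fisher-information criteria for capacity with a symmetric side channel appear in Ref. [11]. The 14.645% construction does not carry over to Majoranas, because it superposes states that would have different fermion parity.

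In this paper we prove four results.

1. For any $p_0<p_*\equiv(1-3^{-1/4})/2$ and $q_0<1/2$, there is a periodic, finite-range, commuting-projector MSC with QP threshold at least $p_0$ and bilinear threshold at least $q_0$. Codes of this family also correct both errors together at every point of the region (14).
2. If only products of Majorana operators are allowed as checks, the same holds for some $p_0>p_H$ and every $q_0<1/2$.
3. The bilinear threshold of the honeycomb code is below 9.61%.
4. No Majorana code has a QP threshold above 14.645%.

The passage to a bosonic mode, and the idea of bounding the coherent information by two measurements on the output, are due to Refs. [8,9]. Reference [8] covers qubit-to-qubit channels, possibly followed by erasure. We give a short proof for arbitrary finite-dimensional channels, which the combined error model requires. For pure QP, the capacity step of Sec. V A could instead be deduced from Theorems 4 and 5 of Ref. [8], which does not consider fermions.

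Section II defines the codes and Sec. III the noise. Section IV proves the capacity criterion. Section V derives the thresholds, and Sec. VI bounds what any code can achieve.

## II. Majorana Surface Codes with Chains and Cells

The honeycomb MSC has one Majorana operator $\gamma_j$ per site of an $L\times L$ torus, with $\{\gamma_j,\gamma_k\}=2\delta_{jk}$. Its stabilizers are $\mathcal O_r=i\prod_{j\in r}\gamma_j$, one for each hexagon $r$. The hexagons are colored $A,B,C$, and the code distance is proportional to $L$ [3]. We modify this code in two ways.

**Chains.** Replace each bond by $\ell$ links in series, separated by $\ell-1$ two-sided faces. The resulting lattice $\Lambda_\ell$ is still 3-valent and 3-colorable, and $\Lambda_1$ is the honeycomb. Each two-sided face $d$ carries a dimer stabilizer $D_d=i\gamma\gamma'$, so every bond has become a Kitaev chain [12]. We call the Majoranas on the original vertices *data Majoranas*. Up to dimer stabilizers, the plaquettes of $\Lambda_\ell$ are the original hexagon operators.

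**Cells.** Group data Majoranas into disjoint cells of odd size $n$, placed at the sites of a coarser honeycomb lattice. Pair any leftover Majoranas into nearby dimers. Let $\Gamma_c$ be the product of the Majoranas in cell $c$, with a phase that makes it Hermitian. The $\Gamma_c$ obey the Majorana relations. They are logical Majoranas, as in Ref. [13].

The even operators of a cell form the matrix algebra of $(n-1)/2$ *internal qubits*, and they commute with every $\Gamma_{c'}$. Let $\Omega_c$ project these qubits onto a pure state $\Omega$, the same in every cell. The code is the ground space of

$$H=-u\sum_r\Big(i\prod_{c\in r}\Gamma_c\Big)-u\sum_c\Omega_c-u\sum_dD_d,\qquad u>0,\tag{1}$$

where $r$ runs over the coarse hexagons.

All terms commute. The ground space is a honeycomb MSC for the $\Gamma_c$, tensored with a product state, so the topological order is unchanged. The parameters $\ell$, $n$ and $\Omega$ stay fixed as $L\to\infty$.

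## III. Error Model

We use the independent noise of Sec. V of Ref. [4]. Each $\gamma_j$ is applied with probability $p<1/2$. On each edge of $\Lambda_\ell$, the operator $i\gamma_j\gamma_k$ is applied with probability $q<1/2$. Measurements and recovery are perfect, and the decoder knows $p$ and $q$. A pair $(p,q)$ is *correctable* if the failure probability vanishes as $L\to\infty$. The QP and bilinear thresholds refer to the axes $q=0$ and $p=0$. We abbreviate

$$x=(1-2p)^{-2},\qquad y=(1-2q)^{-2}.\tag{2}$$

Let $e_j=1$ if the total error contains the data Majorana $\gamma_j$, and $e_j=0$ otherwise. The error multiplies an even monomial $\prod_{j\in S}\gamma_j$ by $\prod_{j\in S}(-1)^{e_j}$.

Since $\gamma_j=\Gamma_c(\Gamma_c\gamma_j)$ for $j\in c$, the error acts on cell $c$ as $\Gamma_c^{|e_c|}$ times a unitary on the internal qubits. Here $|e_c|=\sum_{j\in c}e_j$. The task of a cell is therefore to reveal the parity of $|e_c|$.

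Suppose a measurement of the internal qubits gives this parity with error probability at most $10^{-4}$, independently in each cell. After the internal qubits are reset, the coarse code sees QP at a rate of at most $10^{-4}$. The Appendix shows that this is correctable.

## IV. Mapping to a Bosonic Mode

Let $\Phi$ be a channel between finite-dimensional systems, with adjoint $\Phi^*$. Fix a unit input vector $\psi$. For a Hermitian output observable $F$, define

$$\tilde F=\Phi^*(F),\qquad V_F=\langle\psi|\Phi^*(F^2)-\tilde F^2|\psi\rangle\ge0.$$

Thus $V_F$ is the noise added when $F$ is used to estimate $\tilde F$.

**Criterion.** *If some $\psi$, $F$ and $G$ satisfy*

$$V_FV_G<\tfrac14\big|\langle\psi|[\tilde F,\tilde G]|\psi\rangle\big|^2,\tag{3}$$

*then $\Phi$ has positive quantum capacity.*

Equation (3) is a violation of the uncertainty relation for joint measurements [14]. By the quantum coding theorem [15], it suffices to find an input to some $\Phi^{\otimes m}$ with positive coherent information. We do so in three steps.

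**Bosonic limit.** Shift $F$ and $G$ so that $\tilde F$ and $\tilde G$ have zero mean in $\psi$. By Eq. (3), we can rescale them so that $\langle\psi|[\tilde F,\tilde G]|\psi\rangle=2i$ and $V_F,V_G<v$ for some $v<1$.

The vectors $f=\tilde F\psi$ and $g=\tilde G\psi$ lie in $\psi^\perp$. On the bosonic Fock space over $\psi^\perp$, the fields $\hat F=a(f)+a^\dagger(f)$ and $\hat G=a(g)+a^\dagger(g)$ obey $[\hat F,\hat G]=2i$. For $z\in\psi^\perp$ put

$$E(z)=e^{a^\dagger(z)}|0\rangle,\qquad E_m(z)=(\psi+z/\sqrt m)^{\otimes m}.$$

Let $S_F=m^{-1/2}\sum_{j=1}^mF_j$. Expanding each tensor factor gives

$$\begin{aligned}
&\langle E_m(z)|\Phi^{*\otimes m}(e^{itS_F})|E_m(z')\rangle\\
&\quad=\Big[1+\tfrac1m\Big(\langle z,z'\rangle+it\langle z,f\rangle+it\langle f,z'\rangle-\tfrac{t^2}2(\|f\|^2+V_F)\Big)+O(m^{-3/2})\Big]^m\\
&\quad\longrightarrow e^{-V_Ft^2/2}\,\langle E(z)|e^{it\hat F}|E(z')\rangle .
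\end{aligned}\tag{4}$$

The left side is bounded by $e^{(\|z\|^2+\|z'\|^2)/2}$ for all $m$ and $t$.

Set $\mu_F=v-V_F>0$, and define

$$T_F=e^{-S_F^2/2\mu_F},\qquad K_F=\Phi^{*\otimes m}(T_F).$$

Average Eq. (4) over a centered Gaussian $t$ of variance $1/\mu_F$. Dominated convergence gives

$$\langle E_m(z)|K_F|E_m(z')\rangle\to\sqrt{\mu_F/v}\;\langle E(z)|e^{-\hat F^2/2v}|E(z')\rangle.\tag{5}$$

The same definitions and limit apply to $G$.

**Choice of codewords.** We use the Cowling–Price form of Hardy's uncertainty principle [16]. Let $\hat\varphi(k)=\int\varphi(s)e^{-iks}ds$. If $e^{as^2}\varphi$ and $e^{bk^2}\hat\varphi$ are square integrable, with $a,b>0$ and $ab>1/4$, then $\varphi=0$.

It follows that the bounded map

$$\chi\mapsto\big(e^{-\hat F^2/4v}\chi,\;e^{-\hat G^2/4v}\chi\big)$$

has dense range in the direct sum of two Fock spaces. To see this, let $(\chi_1,\chi_2)$ be orthogonal to the range. Then

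$$\varphi\equiv e^{-\hat F^2/4v}\chi_1=-e^{-\hat G^2/4v}\chi_2 .$$

Represent Fock space as $L^2(\mathbb R)\otimes\mathcal H'$, with $\hat F=s$ and $\hat G=-2i\,d/ds$. Every component of $\varphi$ meets the hypothesis with $a=1/4v$ and $b=1/v$, and $ab=1/4v^2>1/4$. Hence $\varphi=0$, which forces $\chi_1=\chi_2=0$.

The $E(z)$ span a dense subspace. For any $\epsilon>0$ there is therefore a finite combination $\chi=\sum_kc_kE(z_k)$ with

$$\|e^{-\hat F^2/4v}\chi\|^2<\epsilon,\qquad\|e^{-\hat G^2/4v}(\chi-E(0))\|^2<\epsilon.$$

Take $\phi_0=\psi^{\otimes m}$ and $\phi_1=\sum_kc_kE_m(z_k)$. For large $m$, Eq. (5) gives

$$\langle\phi_1|K_F|\phi_1\rangle<\epsilon,\qquad
\langle\phi_1-\phi_0|K_G|\phi_1-\phi_0\rangle<\epsilon,\qquad
\langle\phi_0|K_G|\phi_0\rangle>\kappa.\tag{6}$$

Here $\kappa>0$ is half the limit of the last matrix element, so it does not depend on $\epsilon$. The norm of $\phi_1$ may be very large, and the estimates below do not involve it.

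**Coherent information.** Send the second factor of $|0\rangle\phi_0+|1\rangle\phi_1$ through $\Phi^{\otimes m}$. Call the unnormalized result $\omega$, its trace $\mathcal N$, and its output marginal $\omega_{\rm out}$. Let $\bar\omega$ be $\omega$ dephased in the reference basis $\{|0\rangle,|1\rangle\}$. With $S(\omega)=-{\rm tr}\,\omega\ln\omega$ and $D$ the relative entropy, the coherent information obeys

$$\mathcal N I_c=S(\omega_{\rm out})-S(\omega)=D(\omega\|\bar\omega)-\big[S(\bar\omega)-S(\omega_{\rm out})\big].\tag{7}$$

To bound $D$ from below, measure the effect $|-\rangle\langle-|\otimes T_G$. By Eq. (6), its weight is $\alpha<\epsilon/2$ in $\omega$ and $\beta>\kappa/2$ in $\bar\omega$. The two operators have equal trace. For $\epsilon<\kappa$, data processing gives

$$D(\omega\|\bar\omega)\ge\alpha\ln\frac\alpha\beta-\alpha+\beta\ge(\sqrt\beta-\sqrt\alpha)^2\ge\tfrac12(\sqrt\kappa-\sqrt\epsilon)^2.\tag{8}$$

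The bracket in Eq. (7) is $\mathcal N$ times the conditional entropy of the reference bit. It can only grow if we measure $S_F$. Let $P_0$ and $P_1$ be the unnormalized distributions of $S_F$ for inputs $\phi_0$ and $\phi_1$.

Fix $0<\sigma<1$. Use $\ln(1+t)\le t^\sigma/\sigma$, the same bound with $1-\sigma$, and then Hölder's inequality:

$$\begin{aligned}
S(\bar\omega)-S(\omega_{\rm out})&\le\sum\Big[P_0\ln\Big(1+\frac{P_1}{P_0}\Big)+P_1\ln\Big(1+\frac{P_0}{P_1}\Big)\Big]\le\frac{\sum P_0^{1-\sigma}P_1^\sigma}{\sigma(1-\sigma)}\\
&\le\frac{\big(\sum P_0T_F^{-\sigma/(1-\sigma)}\big)^{1-\sigma}\big(\sum P_1T_F\big)^\sigma}{\sigma(1-\sigma)}.
\end{aligned}\tag{9}$$

The last sum is below $\epsilon$ by Eq. (6). Under $P_0$, $S_F$ is a normalized sum of independent centered variables bounded by $\|F\|$. Hoeffding's lemma and a Gaussian average then give

$$\mathbb E\,e^{\lambda S_F^2/2}\le(1-\lambda\|F\|^2)^{-1/2}\quad\text{for }0\le\lambda<\|F\|^{-2}.$$

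Choose $\sigma$ so that $\sigma\|F\|^2/[(1-\sigma)\mu_F]=3/4$. The first sum in the last line of Eq. (9) is then at most 2, and

$$\mathcal NI_c\ge\tfrac12(\sqrt\kappa-\sqrt\epsilon)^2-\frac{2\epsilon^\sigma}{\sigma(1-\sigma)}.$$

Neither $\kappa$ nor $\sigma$ depends on $\epsilon$, so the right side is positive for small $\epsilon$. This proves the criterion. ∎

## V. Fermionic and Bosonic Error Correction

### A. Quasiparticle poisoning

We allow each data Majorana to come with a classical record $\rho_j$, which Sec. V C will supply. Assume that the pairs $(e_j,\rho_j)$ are independent and identically distributed over a finite set, with $\Pr(e_j=1)<1/2$. Assume also that a real weight $W_j=W(\rho_j)$ satisfies

$$\mathbb E\big[W_j(-1)^{e_j}\big]=1,\qquad\mathbb E\,W_j^2=X.\tag{10}$$

We show that **this noise is correctable by a code of the form (1) whenever $X<\sqrt3$.**

**Four Majoranas.** A tetron stores one qubit in the sector $\Pi\equiv-\gamma_1\gamma_2\gamma_3\gamma_4=1$. Let $\Phi$ map this qubit to the four noisy Majoranas and their records. Take

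$$F=\tfrac i2\big(W_1W_2\,\gamma_1\gamma_2+W_3W_4\,\gamma_3\gamma_4\big),\qquad
G=\tfrac i2\big(W_1W_3\,\gamma_1\gamma_3+W_4W_2\,\gamma_4\gamma_2\big).$$

On the input qubit, $i\gamma_1\gamma_2=i\gamma_3\gamma_4$ and $i\gamma_1\gamma_3=i\gamma_4\gamma_2$. By Eq. (10), $\tilde F=i\gamma_1\gamma_2$ and $\tilde G=i\gamma_1\gamma_3$. These are anticommuting Pauli operators. For $\psi$ an eigenvector of the third Pauli operator, the right side of Eq. (3) equals 1.

Furthermore,

$$F^2=\tfrac14\big(W_1^2W_2^2+W_3^2W_4^2+2W_1W_2W_3W_4\,\Pi\big),$$

so $\Phi^*(F^2)=(X^2+1)/2$. The same holds for $G$. Therefore

$$V_F=V_G=\tfrac12(X^2-1),\tag{11}$$

and the tetron has positive capacity when $X<\sqrt3$.

**From qubits to a logical Majorana.** A tetron code protects only even operators, while $\Gamma_c$ is odd. We bridge this gap with superdense coding.

For any integer $k$ and any $\delta>0$, positive capacity provides an isometric encoding of $k$ qubits into finitely many tetrons, with entanglement fidelity at least $1-\delta$ after recovery [15]. Form a cell from these tetrons and $2k+1$ further data Majoranas, which we call carriers. The even algebra of the carriers consists of $k$ qubits. Let $\Omega$ be the state in which these are maximally entangled with the $k$ encoded qubits.

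The cell is read out in three steps.

1. Measure every tetron parity. This gives the parity of the number of errors on the tetrons exactly, and does not disturb the output of $\Phi$.
2. Recover the encoded qubits and make a Bell measurement against the carrier qubits. A carrier error $e'$ acts on those qubits as a Pauli operator. That operator determines $e'$ up to complement, because only the empty and the full product of carriers commute with all their bilinears. The measurement thus returns $e'$ and its complement with probability at least $1-\delta$.
3. Choose the lighter of the two strings. This is $e'$ unless most carriers were flipped, an event exponentially unlikely in $k$.

After step 1, all measurement operators can be taken to commute with the tetron parities, so they act only on the internal qubits. For large $k$ and small $\delta$, the readout gives $|e_c|$ modulo 2 with error probability below $10^{-4}$. By Sec. III, the noise is correctable.

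**Threshold.** For pure QP no record is needed. The constant weight $W=1/(1-2p)$ gives $X=x$, so every rate

$$p<p_*=\tfrac12\big(1-3^{-1/4}\big)=0.12008\ldots\tag{12}$$

is correctable. A cell designed for $p_0<p_*$ also works for $p<p_0$, since the decoder can add known random flips. Chains are unnecessary here. The improvement over 10.9% is obtained on the same honeycomb array and under the same noise as in Ref. [4].

**Stabilizer cells.** The state $\Omega$ above need not be a stabilizer state. Stabilizer cells also pass $p_H$, although our bound on the margin is tiny.

Replace the tetron by a block of $b$ Majoranas of fixed parity, with $b$ even. It stores $b/2-1$ qubits. Given the measured parity, the error acts as a Pauli operator labeled by the class $[e]$ of $e$ modulo complement. Random stabilizer codes [17] achieve the rate per block

$$\begin{aligned}
R&=\tfrac b2-1-H\big([e]\,\big|\,|e|\bmod2\big)\\
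&=b\big[\tfrac12-h(p)\big]+H\big(e\,|\,[e]\big)-\Big[1-h\Big(\tfrac{1-(1-2p)^b}2\Big)\Big],
\end{aligned}$$

with entropies in bits.

Put $Z=2\sqrt{p(1-p)}$. Errors of weight $b/2$ leave one full bit of uncertainty, so $H(e|[e])\ge Z^b/(b+1)$. Since $h(t)\ge4t(1-t)$, the last bracket is at most $(1-2p)^{2b}$.

At $p_H$ the first term vanishes, and $Z=0.625\ldots$ exceeds $(1-2p)^2=0.608\ldots$. Hence $R>0$ for large $b$. By continuity, $R$ stays positive slightly above $p_H$. The carrier construction now gives a Majorana stabilizer state $\Omega$.

### B. Bilinear errors

**The honeycomb code.** Call an edge type $A$ if it separates a $B$ hexagon from a $C$ hexagon. Its bilinear flips the two $A$ hexagons at its ends. These edges are the bonds of a triangular lattice $\mathcal T$, whose vertices carry the $A$ syndrome.

Each triangle of $\mathcal T$ surrounds a $B$ or $C$ hexagon, and its three bilinears multiply to that hexagon's stabilizer. Homologically trivial cycles of $\mathcal T$ are therefore stabilizers. The other cycles are nontrivial logical operators [3].

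Let $P_A$ be the optimal failure probability for inferring the homology class of the type-$A$ errors from their syndrome. The optimal failure probability $P$ of the code satisfies

$$P_A\le P\le3P_A.$$

The upper bound follows by decoding each color separately. The lower bound follows by revealing the errors of the other two colors to the decoder.

Equivalent errors differ by triangles of $\mathcal T$, so the Ising spins of Ref. [1] sit on these triangles:

$$\mathcal H=-K\sum_{\langle r\in B,\;r'\in C\rangle}\tau_{rr'}s_rs_{r'},\qquad e^{-2\beta K}=\frac q{1-q}.$$

Here $\tau_{rr'}=-1$ with probability $q$. This is the random-bond Ising model on the **honeycomb** lattice. Reference [4] placed the spins on the stabilizers that detect the error, which gives the dual, triangular model. The published numerical multicritical points are 6.75(5)% for the honeycomb lattice and 16.45(5)% for the triangular lattice [18]. The first is the relevant one.

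The larger value can also be excluded without numerics, by the information-percolation method [19]. Let $U$ be a uniformly random homology class, $c$ a uniformly random cycle in that class, and $Y=c+e_A$, where $e_A$ is the type-$A$ error. A decoder that finds the class of $e_A$ from its syndrome also finds $U$ from $Y$.

A bit flip of probability $q$ contracts mutual information by at least the factor $(1-2q)^2$ [19]. For each edge $j$, with $R$ the observations on all other edges,

$$I(U;Y_j|R)\le(1-2q)^2\,I(U;c_j|R).$$

The right side is the information obtained if $c_j$ is revealed with probability $(1-2q)^2$ and erased otherwise. Replacing the edges one at a time, we bound $I(U;Y)$ by the information in this erasure model.

Regard the revealed edges as bonds of the dual honeycomb lattice. Suppose $(1-2q)^2<1-2\sin(\pi/18)$, the bond percolation threshold of that lattice [20]. Cluster radii then have exponential tails [20], so with probability tending to one no revealed cycle winds around the torus.

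By duality, the erased edges then contain a cycle of every homology class. Adding such a cycle changes $U$ without changing the observation. Thus $I(U;Y)\to0$ and $P_A\to3/4$. It follows that

$$q_c^{\rm honeycomb}\le\tfrac12\Big(1-\sqrt{1-2\sin(\pi/18)}\Big)<9.61\%.$$

**Codes with chains.** Now take the ordinary MSC on $\Lambda_\ell$, without cells. Under pure QP, the dimers are independent of the data Majoranas, so the QP threshold is exactly that of the honeycomb code.

A bilinear on an edge of a two-sided face is a stabilizer. The remaining errors of each color live on $\mathcal T$, with every bond divided into $\ell$ links.

Minimum-weight decoding can fail only if some noncontractible self-avoiding loop has errors on at least half of its links. For a loop of $s$ bonds, this has probability at most $[2\sqrt{q(1-q)}]^{s\ell}$. There are $O(L^25^s)$ such loops, and $s$ is at least proportional to $L$. The union bound therefore vanishes when $5[2\sqrt{q(1-q)}]^\ell<1$, which gives

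$$q_c(\Lambda_\ell)\ge\tfrac12\Big(1-\sqrt{1-5^{-2/\ell}}\Big).$$

This exceeds 17.7% at $\ell=6$ and tends to 50%. The price is $3\ell-2$ Majoranas per original site.

### C. Combined errors

With both errors present, poisoning corrupts the dimer outcomes, and these give only partial information about the links. Take $q>0$ and $\ell=2J+2$. The record of a data Majorana consists of the outcomes of the $J$ nearest dimers on each of its three chains. The middle dimer of each chain is ignored. Different data Majoranas then depend on disjoint sets of errors, as Sec. V A requires.

Number the links and dimers of one half-chain outward from the data Majorana. Let $\tau_j=-1$ if link $j$ has an error, and $+1$ otherwise. Let $\nu_j=\pm1$ be the parity of the QP events on dimer $j$. Then $\mathbb E\tau_j=y^{-1/2}$ and $\mathbb E\nu_j=1/x$. Dimer $j$ has outcome $o_j=\tau_j\nu_j\tau_{j+1}$.

Define weights from the far end by

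$$w_{J+1}=\sqrt y,\qquad w_j=(1-t_j)\sqrt y+t_j\,x\,o_j\,w_{j+1},$$

with constants $t_j$ still to be chosen. They satisfy

$$w_j\tau_j=(1-t_j)\,\big(\sqrt y\,\tau_j\big)+t_j\,\big(x\,\nu_j\,w_{j+1}\tau_{j+1}\big).$$

By induction, the two bracketed variables are independent and have mean one. Writing $\xi_j=\mathbb Ew_j^2$, their variances are $y-1$ and $x^2\xi_{j+1}-1$. The best choice of $t_j$ gives

$$\frac1{\xi_j-1}=\frac1{y-1}+\frac1{x^2\xi_{j+1}-1},\qquad\xi_{J+1}=y.\tag{13}$$

The map $\xi_{j+1}\mapsto\xi_j$ is increasing, and its values lie in $[1,y]$. Hence $\xi_1$ decreases with $J$ to a fixed point $\xi\ge1$. Clearing denominators shows that $\xi$ is the larger root of

$$x^2\xi^2-[2+y(x^2-1)]\,\xi+1=0.$$

The sign $(-1)^e$ of a data Majorana is the product of its own QP sign and the three signs $\tau_1$. Its mean is $(1-2p)(1-2q)^3>0$. Let $W$ be $\sqrt x$ times the product of the three weights $w_1$. This satisfies Eq. (10) with $X=x\xi_1^3$.

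Therefore $(p,q)$ is correctable, for a suitable cell and long enough chains, whenever

$$\boxed{\;x\left(\frac{\zeta+\sqrt{\zeta^2-4x^2}}{2x^2}\right)^{3}<\sqrt3,\qquad\zeta=2+y(x^2-1).\;}\tag{14}$$

At $q=0$ this reduces to Eq. (12). At $p=0$ it holds for all $q<1/2$. Some points on the boundary are:

| $p$ | 0 | 0.1% | 1% | 5% | 10% | 12.008% |
|---|---|---|---|---|---|---|
| $q$ | 50% | 28.3% | 9.5% | 3.2% | 0.87% | 0 |

Finally, a single code can approach both endpoints. Choose a cell that corrects pure QP at rate $p_0$. This cell handles $q=0$ and $p\le p_0$ for any chain length.

For $p=0$ and $q\le q_0$, the dimer outcomes determine the $J+1$ link errors of a half-chain up to complement. After a majority vote, the data Majoranas carry independent residual flips of probability at most $3[2\sqrt{q_0(1-q_0)}]^{J+1}$. This is below $p_0$ for large $J$, so the same cell corrects them. With the two kinds of cell from Sec. V A, this proves results 1 and 2.

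## VI. Limits on Poisoning Thresholds

A no-cloning argument bounds every Majorana code, whether or not it is local. Append to each $\gamma_j$ an auxiliary Majorana $\gamma_j'$, with the auxiliary system maximally mixed. Form $\gamma_j^\pm=(\gamma_j\pm\gamma_j')/\sqrt2$.

In either family, the expectation of a monomial of degree $s$ is $2^{-s/2}$ times its input value. Each family therefore carries the output of QP with $1-2p=1/\sqrt2$. The even observables of the two families commute, so a reliable decoder applied to both would clone the logical qubit. Larger rates are obtained by adding noise. Hence

$$p_c\le\tfrac12\big(1-1/\sqrt2\big)=14.645\%.$$

The form (1) itself costs nothing in threshold. Suppose that some family of Majorana codes of fixed total parity protects a qubit at rate $p$. A sufficiently good member has positive coherent information, so it can replace the tetron in Sec. V A. The supremum of QP thresholds over the codes (1) thus equals the supremum over all such codes. It lies between 12.008% and 14.645%.

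## VII. Conclusions

Majorana surface codes can correct quasiparticle poisoning at any rate below 12.008%, compared with 10.9% for the honeycomb code. With chains on the bonds, the same codes correct bilinear errors at any chosen rate below 50%, and Eq. (14) covers both errors together. The honeycomb code itself does not reach the bilinear threshold previously attributed to it.

We have not determined the optimal QP threshold within the interval of Sec. VI. Our proof gives a finite cell, independent of the code distance, but no bound on its size, and we expect it to be very large near $p_*$. The cell readout is also assumed perfect. Small explicit cells and thresholds with faulty measurements remain open problems.

## Appendix: A Threshold for the Coarse Code

We use the cluster argument of Ref. [21]. Consider independent QP at rate $\varepsilon$ on a honeycomb MSC with $N$ sites and distance $d$, decoded by minimum weight. Call two sites adjacent if they share a hexagon, so that each site has 12 neighbors.

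Each connected component of the residual error has trivial syndrome. At least half of its sites belong to the true error, since otherwise toggling the component would give a lighter correction. Failure requires a component with at least $d$ sites.

At most $(12\mathrm e)^s$ connected sets of size $s$ contain a given site. Each is at least half covered by errors with probability at most $(2\sqrt\varepsilon)^s$. Thus

$$P_{\rm fail}\le N\sum_{s\ge d}\big(24\,\mathrm e\sqrt\varepsilon\big)^s.$$

For $\varepsilon\le10^{-4}$ the ratio of this series is below $0.66$, and the failure probability vanishes exponentially in $L$.
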